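# A short proof of the characterisation of stationary Gaussian particle systems and multivariate Brown–Resnick processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Molchanov and Stucki characterised the stationary multivariate Brown–Resnick processes and, more generally, the stationary Gaussian particle systems started on the diagonal of $\mathbb R^d$. Their proof uses Kabluchko's one-dimensional classification, which rests on Deny's theorem on convolution equations. We give a short direct proof that uses neither. The same argument classifies the stationary Gaussian systems in $\mathbb R^d$ with an arbitrary intensity measure.

## 1. Setting and results

Let $\xi(t)$, $t\in\mathbb R^p$, be an $\mathbb R^d$-valued process, and let $P_t$ be the law of $\xi(t)$. Let $\Lambda\ne0$ be a locally finite measure on $\mathbb R^d$. As in [MS], we assume throughout that every $\Lambda*P_t$ is locally finite. The *particle system* $(\Lambda,\xi)$ consists of the paths $x_i+\xi_i(\cdot)$, where $\{x_i\}$ is a Poisson process with intensity $\Lambda$ and the $\xi_i$ are i.i.d. copies of $\xi$, independent of $\{x_i\}$.

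Call a quantity that depends on times $t_1,\dots,t_n$ *invariant* if it is unchanged when all the times are shifted by the same $s$. For a random element $X=(X_1,\dots,X_n)$ of $(\mathbb R^d)^n$, put
$$\Lambda_X(S)=\int \mathbf P\{(x+X_1,\dots,x+X_n)\in S\}\,\Lambda(dx).$$
The particle positions at times $t_1,\dots,t_n$ form a Poisson process with intensity $\Lambda_{(\xi(t_1),\dots,\xi(t_n))}$. The system is *stationary* if all these intensities are invariant.

For a linear subspace $H$, write $x=x^H+x^\perp$ for the orthogonal decomposition. For $\lambda\in H$, let $\mathfrak e^H_\lambda$ be the measure on $H$ with density $e^{-\langle\lambda,x\rangle}$. Gaussian laws may be degenerate, and no regularity in $t$ is assumed.

### Previous work

Kabluchko [K] classified the stationary Gaussian systems for $d=1$, assuming $\int e^{-\varepsilon x^2}\Lambda(dx)<\infty$ for all $\varepsilon>0$, and posed the problem for $d>1$. His proof applies Deny's theorem [D] to the one-time intensities and continues with a case analysis.

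Molchanov and Stucki [MS] treated several families of intensities in $\mathbb R^d$. Their main result is the Brown–Resnick characterisation [MS, Theorems 5.2 and 5.3]. It builds on their criteria for exponential intensities [MS, Theorems 4.1, 4.4, 4.15, 4.16]. Its hard step, that $\Lambda$ must be exponential, is taken from [K]. They left general $\Lambda$ open, because the one-time equation $\Lambda*P_t=\Lambda*P_s$ need not reduce to Deny's equation.

When the intensity is prescribed to be $e^{-x}dx$, exponential tilting is a standard tool [KSH, DM]. Hashorva [H] used it to reprove a special case of Kabluchko's theorem with that intensity. I know of no earlier proof that identifies $\Lambda$ without Deny's theorem.

### Results

Define the linear subspace
$$H_\Lambda=\{h\in\mathbb R^d:\ \Lambda*\delta_{rh}\text{ is a multiple of }\Lambda\text{ for every }r\in\mathbb R\}.$$

**Theorem 1.** *Let $\xi$ be Gaussian. The system $(\Lambda,\xi)$ is stationary if and only if there are a subspace $H$ and a vector $\lambda\in H$ such that*

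- **(A)** $\Lambda*\delta_h=e^{\langle\lambda,h\rangle}\Lambda$ *for all $h\in H$;*
- **(B)** $\mathbf E\exp\sum_{j=1}^n\langle u_j,\xi(t_j)\rangle$ *is invariant whenever $n\geq1$ and $\sum_j u_j\in\lambda+H^\perp$.*

*For a stationary system one can always take $H=H_\Lambda$.*

Condition (A) says that $e^{\langle\lambda,x\rangle}\Lambda(dx)$ is unchanged by translations in $H$. Equivalently, $\Lambda=\mathfrak e^H_\lambda\otimes\nu$ for some measure $\nu$ on $H^\perp$.

To make (B) explicit, put $m=\mathbf E\xi$, $W=\xi-m$ and
$$\Sigma(t_1,t_2)=\mathbf E\,W^H(t_1)W^H(t_2)^\top,\qquad C(t_1,t_2)=\mathbf E\,W^H(t_1)W^\perp(t_2)^\top.$$

**Proposition 2.** *For Gaussian $\xi$, condition (B) is equivalent to the following four conditions.*

- **(i)** *$W^H$ has stationary increments and $\xi^H(t)=W^H(t)-\frac12\Sigma(t,t)\lambda+\beta(t)$, where $\langle\lambda,\beta(t)\rangle$ is constant and the expression*
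$$\beta(t_2)-\beta(t_1)+\tfrac12\big(\Sigma(t_2,t_1)-\Sigma(t_1,t_2)\big)\lambda \tag{1}$$
*is invariant.*
- **(ii)** *$W^\perp$ is stationary.*
- **(iii)** *$C(t_1,t_1)-C(t_2,t_1)$ is invariant.*
- **(iv)** *$m^\perp(t_2)+C(t_1,t_2)^\top\lambda$ is invariant.*

For $\Lambda=\mathfrak e^H_\lambda$ we have $H_\Lambda=H$. So these two statements give [MS, Theorems 4.4 and 4.16], with a correction for $\dim H\ge2$ that is explained in Section 6.

Let $\mathbf 1=(1,\dots,1)$, let $D=\mathbb R\mathbf 1$ be the diagonal, and let $\bar\xi$ be the average of the coordinates of $\xi$.

**Theorem 3** ([MS, Theorem 5.3]). *Let $\xi$ be Gaussian and not stationary, and let $\Lambda$ be carried by $D$. Then $(\Lambda,\xi)$ is stationary if and only if the following hold for some $\ell\in\mathbb R$, with $H=D$ and $\lambda=\ell\mathbf 1/d$. The measure $\Lambda$ is proportional to $\mathfrak e^D_\lambda$, conditions (ii)–(iv) hold, and*
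$$\bar\xi(t)=\begin{cases}\bar W(t)+b(t)+c,&\ell=0,\\ \bar W(t)-\frac12\ell\sigma^2(t)+c,&\ell\ne0.\end{cases}\tag{2}$$
*Here $\bar W$ is a centred Gaussian process with stationary increments and variance $\sigma^2(t)$, the function $b$ is additive, and $c$ is a constant.*

In [MS], both $\ell$ and $\lambda$ are denoted by $\lambda$. It is assumed there that $\langle v,\xi\rangle$ is non-stationary for some $v\notin D$, which implies our hypothesis. The case $d=1$ gives Kabluchko's theorem, without its growth condition.

The other half of the characterisation does not need Gaussianity.

**Theorem 4** ([MS, Theorems 4.1, 4.15, 5.2]).

*(a) Suppose $\mathbf Ee^{\langle\lambda,\xi(t)\rangle}<\infty$ for all $t$. Then $(\mathfrak e^H_\lambda,\xi)$ is stationary if and only if*
$$\mathbf E\exp\Big(\langle\lambda,\xi(t_1)\rangle+\mathrm i\sum_j\langle u_j,\xi(t_j)\rangle\Big)\ \text{ is invariant whenever }\sum_ju_j\in H^\perp.\tag{3}$$

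*(b) Suppose $\mathbf Ee^{\xi(t)}<\infty$ coordinatewise for all $t$. Let $\{y_i\}$ be an independent Poisson process on $(0,\infty)$ with intensity $y^{-2}dy$. The coordinatewise maximum $\eta(t)=\max_i y_ie^{\xi_i(t)}$ is stationary if and only if (3) holds with $H=D$ and $\lambda=\mathbf 1/d$.*

### What is new

The new part is the necessity in Theorem 1 and its proof in Section 3. That one argument replaces Deny's theorem, Kabluchko's case analysis and the reduction to $d=1$. It also solves the classification problem for every $d$ and every $\Lambda$.

The idea is to weight each particle by the exponential of its increments. This weight does not depend on the starting point, and for a Gaussian particle its only effect on the position is a translation. Stationarity then says directly that certain translates of $\Lambda$ are multiples of $\Lambda$, so there is no convolution equation to solve.

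Apart from basic measure theory, the only analytic tool is the uniqueness of Laplace and Fourier transforms.

## 2. Three standard facts

The first fact is the finite-dimensional Cameron–Martin formula. If $X\in\mathbb R^d$ and $Z\in\mathbb R$ are jointly Gaussian and $f\ge0$ is Borel, then
$$\mathbf E\big[e^Zf(X)\big]=\mathbf Ee^Z\cdot\mathbf Ef\big(X+\operatorname{Cov}(X,Z)\big).\tag{4}$$
Indeed, the two sides agree for $f=e^{\langle\theta,\cdot\rangle}$, $\theta\in\mathbb R^d$.

The second fact is that Gaussian factors can be cancelled. The argument is that of [K, §2.6] for $d=1$.

**Lemma 5.** *If $P$ is Gaussian and $\mu_1*P=\mu_2*P$ is locally finite, then $\mu_1=\mu_2$.*

*Proof.* After a translation and a linear change of coordinates, $P=N(0,I_k)\otimes\delta_0$ on $\mathbb R^k\times\mathbb R^{d-k}$. The case $k=0$ is trivial. Otherwise, for Borel $S\subset\mathbb R^{d-k}$, the measure $(\mu_i*P)(\cdot\times S)$ has density
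$$(2\pi)^{-k/2}e^{-|x|^2/2}\int e^{\langle x,y\rangle}\,e^{-|y|^2/2}\mu_i(dy\times S).$$
So the Laplace transforms of the two measures $e^{-|y|^2/2}\mu_i(dy\times S)$ are finite and equal almost everywhere. Being convex, they are finite and continuous everywhere, hence equal everywhere. Thus $\mu_1(\cdot\times S)=\mu_2(\cdot\times S)$ for all $S$. ∎

The third fact is the change of variables from [KSH, Proposition 6], also used in [MS].

**Lemma 6.** *Assume (A). Let $X,Y$ be random elements of $(\mathbb R^d)^n$, and let $\kappa>0$. If*
$$\mathbf E\exp\sum_j\langle u_j,X_j\rangle=\kappa\,\mathbf E\exp\sum_j\langle u_j,Y_j\rangle<\infty\quad\text{whenever }\sum_ju_j\in\lambda+H^\perp,$$
*then $\Lambda_X=\kappa\Lambda_Y$.*

*Proof.* Define
$$\rho_X(S)=\mathbf E\big[e^{\langle\lambda,X_1\rangle};\ (X_1-X_1^H,\dots,X_n-X_1^H)\in S\big].$$
Tonelli's theorem and (A) with $h=X_1^H$ give
$$\Lambda_X(S)=\int\rho_X\big(S-(x,\dots,x)\big)\,\Lambda(dx).\tag{5}$$
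The Laplace transform of $\rho_X$ at $(v_1,\dots,v_n)$ is $\mathbf E\exp\sum_j\langle u_j,X_j\rangle$, where $u_1=v_1+\lambda-\sum_jv_j^H$ and $u_j=v_j$ for $j\ge2$. Since $\sum_ju_j\in\lambda+H^\perp$, we get $\rho_X=\kappa\rho_Y$. Now apply (5). ∎

## 3. Proof of Theorem 1

Sufficiency is Lemma 6 with $\kappa=1$.

Suppose that the system is stationary. In particular, $\Lambda*P_s=\Lambda*P_0$ for all $s$. Put $H=H_\Lambda$, and write $\Lambda*\delta_h=\chi(h)\Lambda$ for $h\in H$. The function $\chi$ is positive and multiplicative. It is also continuous, as one sees by integrating a continuous function of compact support. Hence $\chi(h)=e^{\langle\lambda,h\rangle}$ for some $\lambda\in H$, which is (A).

We prove (B) in two steps.

**Step 1.** *If $\theta=\sum_ju_j\in\lambda+H^\perp$, then the ratio*
$$\frac{\mathbf E\exp\sum_j\langle u_j,\xi(t_j+s)\rangle}{\mathbf E\exp\langle\theta,\xi(s)\rangle}\tag{6}$$
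*does not depend on $s$.*

Put
$$Z_s=\sum_j\langle u_j,\xi(t_j+s)-\xi(s)\rangle,\qquad c_s=\operatorname{Cov}(\xi(s),Z_s).$$
By (4), the ratio (6) equals $e^{\langle\theta,c_s\rangle}\mathbf Ee^{Z_s}$.

Fix $r\in\mathbb R$ and a Borel set $S\subset\mathbb R^d$. Integrate the function
$$(y_0,\dots,y_n)\mapsto 1_S(y_0)\exp\Big(r\sum_{j=1}^n\langle u_j,y_j-y_0\rangle\Big)$$
against the intensity of the positions at times $s,t_1+s,\dots,t_n+s$. The starting point cancels in the exponent, so by (4) the integral is
$$\int\mathbf E\big[e^{rZ_s}1_S(x+\xi(s))\big]\Lambda(dx)=\mathbf Ee^{rZ_s}\cdot(\Lambda*P_s*\delta_{rc_s})(S).$$
By stationarity this does not depend on $s$. Replace $\Lambda*P_s$ by $\Lambda*P_0$, compare with $s=0$, and cancel $P_0$ by Lemma 5. This gives
$$\Lambda*\delta_{r(c_s-c_0)}=\frac{\mathbf Ee^{rZ_0}}{\mathbf Ee^{rZ_s}}\,\Lambda\qquad\text{for all }r\in\mathbb R.$$
Thus $c_s-c_0\in H$. Taking $r=1$, and using (A) and $\theta-\lambda\in H^\perp$, we get
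$$\frac{\mathbf Ee^{Z_0}}{\mathbf Ee^{Z_s}}=e^{\langle\lambda,c_s-c_0\rangle}=e^{\langle\theta,c_s-c_0\rangle}.$$
So $e^{\langle\theta,c_s\rangle}\mathbf Ee^{Z_s}$ does not depend on $s$, as claimed.

**Step 2.** *The denominator of (6) does not depend on $s$.*

Define convex functions on $H^\perp$ by
$$k_t(w)=\log\mathbf Ee^{\langle\lambda+w,\xi(t)\rangle}.$$
Step 1 with $n=1$ gives $k_{t+s}-k_s=k_t-k_0$. So $t\mapsto k_t-k_0$ is additive, and
$$k_{qt}=k_0+q(k_t-k_0)\qquad\text{for all }q\in\mathbb Q.$$
Fix $t$. Dividing by $|q|$ and letting $q\to\pm\infty$ shows that both $k_t-k_0$ and its negative are convex. Hence $k_t(w)-k_0(w)=a+\langle v,w\rangle$ for some $a\in\mathbb R$ and $v\in H^\perp$. Since $v\perp\lambda$, it follows that
$$\mathbf Ee^{\langle\theta,\xi(qt)\rangle}=e^{qa}\,\mathbf Ee^{\langle\theta,\xi(0)+qv\rangle}\qquad\text{for all }\theta\in\lambda+H^\perp,\ q\in\mathbb Q.$$
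By stationarity and Lemma 6 with $n=1$,
$$\Lambda*P_0=\Lambda*P_{qt}=e^{qa}\,\Lambda*P_0*\delta_{qv}.$$
Cancelling $P_0$ gives $\Lambda*\delta_{qv}=e^{-qa}\Lambda$ for all rational $q$. Testing against continuous functions of compact support extends this to all real $q$. Therefore $v\in H\cap H^\perp=\{0\}$, and then $a=0$. So $k_t=k_0$.

By Steps 1 and 2, the numerator of (6) does not depend on $s$. This is (B). ∎

## 4. The explicit conditions

**Proof of Proposition 2.** The exponents in (B) are exactly the variables $U+V$, where $U=\langle\lambda,\xi(t_1)\rangle$ and $V$ is a linear combination of coordinates of the vectors $\xi^H(t_j)-\xi^H(t_1)$ and $\xi^\perp(t_j)$. We have
$$\log\mathbf Ee^{U+rV}=\big(\mathbf EU+\tfrac12\operatorname{Var}U\big)+r\big(\mathbf EV+\operatorname{Cov}(V,U)\big)+\tfrac12r^2\operatorname{Var}V.$$
So (B) holds if and only if the three coefficients of this polynomial in $r$ are invariant for every $V$. Put $\beta(t)=m^H(t)+\frac12\Sigma(t,t)\lambda$.

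The constant coefficient is $\langle\lambda,\beta(t_1)\rangle$.

By polarisation, the quadratic coefficient is invariant for every $V$ if and only if all covariances between the listed vectors are invariant. This means that $W^H$ has stationary increments, that (ii) holds, and that $C(t_2,t_3)-C(t_1,t_3)$ is invariant. The last condition gives (iii) when $t_3=t_1$. It also follows from (iii), being the difference of two expressions of that form.

The linear coefficient is linear in $V$, so it suffices to evaluate it on the listed vectors. For $\xi^\perp(t_2)$ it is the expression in (iv). For $\xi^H(t_2)-\xi^H(t_1)$ it is
$$m^H(t_2)-m^H(t_1)+\big(\Sigma(t_2,t_1)-\Sigma(t_1,t_1)\big)\lambda.$$
This equals (1) minus $\frac12\Gamma\lambda$, where $\Gamma$ is the covariance matrix of $\xi^H(t_2)-\xi^H(t_1)$. The matrix $\Gamma$ is invariant when $W^H$ has stationary increments. Together, the three requirements are therefore (i)–(iv). ∎

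**Proof of Theorem 3.** A translation by $h\notin D$ moves $\Lambda$ off $D$, so $H_\Lambda$ is $\{0\}$ or $D$. For $H=\{0\}$, condition (B) says that $\xi$ is stationary, which is excluded. By Theorem 1 and Proposition 2, the system is therefore stationary if and only if (A) and (i)–(iv) hold with $H=D$ and some $\lambda=\ell\mathbf 1/d$.

Since $\Lambda$ is carried by $D$, condition (A) says that $\Lambda$ is proportional to $\mathfrak e^D_\lambda$. Since $\xi^D=\bar\xi\,\mathbf 1$, we have $\Sigma(t_1,t_2)=\Sigma(t_2,t_1)$ and $\beta=g\mathbf 1$, where $g=\mathbf E\bar\xi+\frac12\ell\operatorname{Var}\bar\xi$. So (i) says that $\bar\xi-\mathbf E\bar\xi$ has stationary increments, $\ell g$ is constant, and $g-g(0)$ is additive. This is (2). ∎

## 5. Proof of Theorem 4

This part follows [KSH, MS] and is included for completeness. Let $X=(\xi(t_1),\dots,\xi(t_n))$.

(a) Let $\Lambda=\mathfrak e^H_\lambda$. Formula (5) holds, since its derivation used only (A). The finite measure $\rho_X$ is carried by the subspace $\{y:y_1\in H^\perp\}$, which is complementary to $\{(h,\dots,h):h\in H\}$. In these coordinates, (5) reads $\Lambda_X=\mathfrak e^H_\lambda\otimes\rho_X$. Hence $\Lambda_X$ is invariant if and only if $\rho_X$ is.

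The Fourier transform of $\rho_X$ at $(v_1,\dots,v_n)$ is the expectation in (3), with $u_1=v_1-\sum_jv_j^H$ and $u_j=v_j$ for $j\ge2$. These tuples $u$ are exactly those with $\sum_ju_j\in H^\perp$.

(b) The intensity $\Lambda$ of the points $(\log y_i)\mathbf 1$ is proportional to $\mathfrak e^D_{\mathbf 1/d}$, and $\mathbf Ee^{\bar\xi(t)}<\infty$ by convexity. For $z\in(\mathbb R^d)^n$,
$$-\log\mathbf P\{\eta(t_j)\le e^{z_j}\text{ for all }j\}=\Lambda_X\{y:y\not\le z\}\le\sum_{j,k}\mathbf Ee^{\xi^k(t_j)-z_j^k}<\infty.$$
By inclusion–exclusion, these values determine $\Lambda_X$ on boxes. So the law of $(\eta(t_1),\dots,\eta(t_n))$ and the measure $\Lambda_X$ determine each other, and (a) applies. ∎

## 6. A remark on stationary increments

In (i), "stationary increments" has its usual meaning: the joint laws of the increments are invariant. Theorems 4.4 and 4.16 of [MS] ask only that the covariance matrix of each single increment be invariant. For $\dim H=1$ the two conditions agree by polarisation, so the Brown–Resnick characterisation is unaffected.

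For $\dim H\ge2$ the weaker condition is necessary, by (i), but it is not sufficient. Let $W(t)$, $t\in\mathbb R\setminus\{1\}$, be independent standard normal vectors in $\mathbb R^2$. Put $W(1)=JW(0)$, where $J$ is the rotation by $\pi/2$. Since $J+J^\top=0$, every increment between distinct times has covariance $2I$. However,
$$\operatorname{Cov}\big(W(1)-W(2),\,W(0)-W(2)\big)=I+J,$$
and this becomes $I$ when all times are shifted by $3$. By Theorem 1 and Proposition 2, the system generated by Lebesgue measure and $W$ is not stationary.
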